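\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{slashed}
\usepackage{cite}
\numberwithin{equation}{section}

\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\def\braket#1{\langle #1\rangle}
\def\la{\lambda}
\def\tb{\bar{\theta}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{All two-loop gluon remainders\\ in planar superconformal gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the two-loop correction to the planar hypermultiplet loop with $n$ external gluons, for any $n$ and any helicities.
It gives the entire difference between the two-loop gluon amplitudes of $\cN=4$ super-Yang-Mills theory and those of $\cN=2$ superconformal QCD, or of any non-chiral $\cN=1$ quiver with vanishing one- and two-loop beta functions.
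This remainder was previously known for four gluons.
We show that its integrand is a perfect square, and that the resulting integrals converge in four dimensions.
For MHV amplitudes we obtain a one-line sum of double pentagons.
When the two negative helicities are adjacent, it reduces to two-fold integrals of classical polylogarithms.
For NMHV amplitudes we give a closed spinor formula with at most eleven propagators per term.
\end{abstract}

\section{Introduction}
\label{introduction}

At one loop, supersymmetric gluon amplitudes differ from those of $\cN=4$ super-Yang-Mills theory (SYM) by a single building block.
It is the loop of an adjoint $\cN=1$ chiral multiplet or, equivalently, of an $\cN=2$ hypermultiplet with all gluons attached on one side.
This block was found for maximally-helicity-violating (MHV) amplitudes in \cite{BDDK2}.
The next-to-MHV (NMHV) series was completed by Ochirov \cite{Ochirov}, building on \cite{DPW}.
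Here we take the block to the next loop order, at which a vector multiplet is exchanged across the matter loop.
We allow any multiplicity and any helicities, see table \ref{known}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & $\cN=4$ SYM & hypermultiplet loop \\ \hline
one loop, MHV & $n$-point in 1994 \cite{BDDK1} & $n$-point in 1994 \cite{BDDK2} \\ \hline
one loop, NMHV & $n$-point in 2004 \cite{BDK} & $n$-point in 2013 \cite{Ochirov} \\ \hline
two loops, MHV & $n$-point in 2010 \cite{ABCT} & 4-point in \cite{LMS,Duhr}, \textbf{\textit{n}-point} here \\ \hline
two loops, NMHV & $n$-point in 2010 \cite{ABCT} & \textbf{\textit{n}-point} here \\ \hline
two loops, any helicities & $n$-point in 2015 \cite{BT} & \textbf{\textit{n}-point} here \\ \hline
\end{tabular}
\caption{Closed formulas for planar gluon amplitudes. The two-loop $n$-point entries are sums of local loop integrals.}
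\label{known}
\end{table}

The two-loop block has a direct physical meaning.
Planar gluon amplitudes in $\cN=2$ superconformal QCD (SCQCD), which has $N_f=2N$ flavors, equal those of $\cN=4$ SYM at one loop \cite{GKW}.
At two loops they differ by a remainder $\Delta_n$, which is proportional to our block.
The four-point remainder was obtained by Dixon, Kosower and Vergu in unpublished work reported in \cite{Duhr}, and then in \cite{LMS,Duhr}.
To our knowledge, no higher-point result is available.
In ordinary QCD, planar two-loop gluon amplitudes are known analytically at five points \cite{Abreu} and numerically at six \cite{Num6}.
For MHV helicities, the maximal-weight symbols at six points and the leading singularities for all $n$ were found in \cite{Carrolo}.
General constructions of planar Yang-Mills integrands also exist \cite{Tao,ZHH}, but their output requires a regulator.

In Section \ref{setup}, we show that $\Delta_n$ governs a whole class of $\cN=1$ theories.
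In Section \ref{method}, we combine its Feynman diagrams into a square.
This gives the all-helicity formula \eqref{master}, which we show to be finite in four dimensions.
Section \ref{construction} sums the positive-helicity gluons in closed form.
We then obtain the MHV formula \eqref{MHV} in Section \ref{mhv} and the NMHV formula \eqref{NMHV} in Section \ref{nmhv}.
Section \ref{checks} compares them analytically with known results.

\section{Set-up: matter multiplets at two loops}
\label{setup}

\subsection{Supersymmetry expansion}

Consider a massless $\cN=1$ theory with group $\prod_v SU(N_v)$, where all $N_v$ are large.
The couplings are $g_v$, with $g_v=0$ for flavor groups.
The chiral superfields are bifundamental or adjoint, and the superpotential is cubic and single-trace.
The external gluons belong to one factor $SU(N)$ with coupling $g$, and we expand in $\hat a=g^2N/(4\pi)^2$.

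Let $n_v$ be the number of chiral superfields in the representation $(N,\bar N_v)$, where an adjoint is counted once.
We call the theory non-chiral if $(\bar N,N_v)$ occurs equally often, and we assume this.
Define
\begin{equation}
 \nu=\sum_v n_v\frac{N_v}{N},\qquad w=\sum_v n_v\frac{g_v^2N_v^2}{g^2N^2}.
\end{equation}
At one loop, $A^{\text{1-loop}}=A^{\text{1-loop}}_{\cN=4}+(\nu-3)A^{\text{1-loop}}_{\cN=1\text{ chiral}}$.

At two loops we compare theories graph by graph, as in \cite{AY,Pomoni,LMS}.
A planar supergraph has two internal faces and belongs to one of three classes.
\begin{itemize}
\item It has no superpotential vertex, and each matter loop bounds a single face. Such graphs depend on the theory only through $\nu$.
\item A matter loop carries all external trees on one side and one vector propagator on the other. These graphs sum to $wX$, where $X$ is independent of the theory.
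\item Two superpotential vertices are joined by three chiral lines, and the middle line carries no gluons. These graphs sum to $w'Y$, where $Y$ is independent of the theory and $w'$ is quadratic in the Yukawa couplings.
\end{itemize}
We normalize $Y$ so that the exchange of a full $\cN=2$ vector multiplet across a hypermultiplet loop gives $X+Y$.

The two-loop beta function of $g$ splits into the same three classes.
The contribution of $X$ to it is non-zero \cite{Jones}, whereas that of $X+Y$ vanishes \cite{HSW}.
If the beta function vanishes through two loops, then $\nu=3$ and $w'-w$ has the same value as in $\cN=4$ SYM.
Since the latter theory has $w=3$, we find
\begin{equation}
 A^{\text{2-loop}}=A^{\text{2-loop}}_{\cN=4}+\frac{3-w}{2}\,\Delta_n ,
 \qquad \Delta_n\equiv-2(X+Y).
\label{expansion}
\end{equation}
SCQCD has $w=1$.
The $\cN=2$ quiver with two equal nodes has $w=1+2\check g^2/g^2$, where $\check g$ is the second coupling.
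An $\cN=1$ example, with $w=0$, is SQCD with $3N$ flavors and singlet mesons whose Yukawa coupling cancels the two-loop running of $g$.

\subsection{Gluon currents as matrices}
\label{matrices}

We use the Euclidean action $-\frac{1}{2g^2}\int\tr[P_\mu,P_\nu]^2$ with $P=-i\partial+B$ and $\tr T^aT^b=\frac12\delta^{ab}$.
A color-ordered amplitude is the coefficient of $(2/g^2)\tr(T^{a_1}\cdots T^{a_n})$ in the on-shell effective action.
External momenta are complex, with $2p_a\cdot p_b=\braket{ab}[ba]$.
We write $\ket{\la}[\rho|$ for the vector $\frac12\bra{\la}\gamma_\mu|\rho]$ and take
\begin{equation}
 \varepsilon_a^+=\frac{\ket{\xi}[a|}{\braket{a\xi}},\qquad
 \varepsilon_a^-=\frac{\ket{a}[\eta|}{[a\eta]} .
\end{equation}
Region momenta obey $x_r-x_{r-1}=p_r$ and $x_{r+n}=x_r$.
For a loop variable $y$ we set
\begin{equation}
 \ell_r=y-x_r,\qquad D_r=\ell_r^2,\qquad K_{rs}=\ell_r-\ell_s=p_{r+1}+\dots+p_s .
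\end{equation}

The trees attached to a loop are Berends-Giele currents \cite{BG}, which are the coefficients of a formal classical solution \cite{RS}.
Let $B_{rs}$ be the current of gluons $r+1,\dots,s$.
After color ordering, the covariant momentum becomes a periodic upper triangular matrix,
\begin{equation}
 P_{rs}(y)=\ell_r\,\delta_{rs}+B_{rs},\qquad B_{a-1,a}=\varepsilon_a .
\end{equation}
Operator products become matrix products, and a closed loop gives the cyclic trace $\Tr Z=\sum_{r=1}^nZ_{r,r+n}$.
We put $B_{rs}=0$ for $s-r\geq n-1$, since these currents occur only in scaleless tadpoles and external-leg corrections.

The remaining currents are fixed by the field equation
\begin{equation}
 (E_\mu)_{rs}=0\quad\text{for } s-r\leq n-2,\qquad E_\mu\equiv[P_\nu,[P_\nu,P_\mu]] .
\label{eom}
\end{equation}
Indeed, $E_{rs}$ equals $K_{rs}^2B_{rs}-K_{rs}(K_{rs}\cdot B_{rs})$ plus products of shorter currents.
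This determines $B_{rs}$ up to a multiple of $K_{rs}$.
By induction on $s-r$, any two solutions are therefore related by a gauge transformation $P\to\Omega P\Omega^{-1}$, with $\Omega$ unit triangular and independent of $y$.

We also need the field strength and the scalar and fermion propagators:
\begin{equation}
 F=\slashed P^2-P^2,\qquad G=(P^2)^{-1},\qquad S=\slashed P^{-1}.
\end{equation}
The Jacobi identity gives
\begin{equation}
 \slashed E=\gamma_\nu[P_\nu,F].
\label{eomF}
\end{equation}
Because the matrices are triangular, the propagators are finite sums over chains $r=t_0<\dots<t_m=s$:
\begin{equation}
\begin{aligned}
 G_{rs}&=\sum_{\text{chains}}(-1)^m
 \frac{(P^2)_{t_0t_1}\cdots(P^2)_{t_{m-1}t_m}}{D_{t_0}\cdots D_{t_m}},\\
 S_{rs}&=\sum_{\text{chains}}(-1)^m
 \frac{\slashed\ell_{t_0}\slashed B_{t_0t_1}\slashed\ell_{t_1}\cdots\slashed B_{t_{m-1}t_m}\slashed\ell_{t_m}}{D_{t_0}\cdots D_{t_m}} .
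\end{aligned}
\label{chains}
\end{equation}
The matrix $F$ has zero diagonal, and for $r<s$
\begin{equation}
 (P^2)_{rs}=(\ell_r+\ell_s)\cdot B_{rs}+\sum_{r<t<s}B_{rt}\cdot B_{ts},\qquad
 2F_{rs}=[\slashed K_{rs},\slashed B_{rs}]+\sum_{r<t<s}[\slashed B_{rt},\slashed B_{ts}].
\label{vertices}
\end{equation}

\section{Method: completing the square}
\label{method}

\subsection{Off-shell identity}

By its definition, $X+Y$ comes from one fundamental hypermultiplet exchanging a neutral vector multiplet, with squared charge $e^2=g^2N^2/2$.
We regulate by reducing the six-dimensional theory to $d=4-2\epsilon$ dimensions, as in \cite{JKM,Duhr}.
The hypermultiplet then consists of two complex scalars $q^I$ and a four-component Weyl fermion.
Each scalar couples to the fermion and a gaugino with strength $\sqrt2e$, and the scalar potential is $\frac{e^2}{2}(q^\dagger\vec\sigma q)^2$.

There are four diagrams: vector exchange in the scalar loop, vector exchange in the fermion loop, gaugino exchange, and the quartic vertex.
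Let subscripts $1,2$ denote the arguments $y_1,y_2$, and let $y_{12}=y_1-y_2$.
In the order listed, the diagrams contribute $e^2T/(4\pi)^d$ to the effective action, where
\begin{equation}
\begin{aligned}
 T=\int\frac{d^dy_1d^dy_2}{\pi^d\,y_{12}^2}\Tr\Big\{
 &-(P_1+P_2)_MG_1(P_1+P_2)_MG_2+\tfrac12\tr(\gamma_MS_1\gamma_MS_2)\\
 &-4\tr(\slashed y_{12}S_1)\,G_2+3y_{12}^2\,G_1G_2\Big\}.
\end{aligned}
\label{diagrams}
\end{equation}
Here $M$ takes six values and $\tr$ is the spinor trace.
In our normalization $X+Y=T/4$, so $\Delta_n=-T/2$, up to a factor that tends to one as $\epsilon\to0$.

Write $Z\circ Z'=\Tr[Z(y_1)Z'(y_2)]$, with vector indices contracted.
We use $\simeq$ for equality up to terms independent of $y_1$ or of $y_2$, whose integrals are scaleless.
Define
\begin{equation}
 S_M=\tfrac14\tr(\gamma_MS),\qquad U_M=\tfrac12\{P_M,G\},\qquad C=y_{12}^2\,G\circ G .
\end{equation}
All that we need is $P_1-P_2=y_{12}$, $P^2G=1$ and $P_MS_M=S_MP_M=1$.

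Inserting $y_{12}^2=(P_1-P_2)^2$ on either side of $G_1$ gives
\begin{equation}
 C\simeq-2\,PG\circ GP\simeq-2\,GP\circ PG .
\end{equation}
From $2y_{12}\cdot P_{1,2}=P_1^2-P_2^2\pm y_{12}^2$ we also get
\begin{equation}
 \Tr[P_1G_1P_1G_2]\simeq PG\circ PG+\tfrac12C,\qquad
 \Tr[P_2G_1P_2G_2]\simeq GP\circ GP+\tfrac12C .
\end{equation}
The first term of \eqref{diagrams} is thus
\begin{equation}
 -2\,PG\circ PG-2\,GP\circ GP-C\simeq-8\,U_M\circ U_M-3C .
\end{equation}
In six dimensions $\gamma_M\gamma_N\gamma_M=-4\gamma_N$, and the same contraction annihilates the three-form part of $S$.
The second term is therefore $-8\,S_M\circ S_M$.
In the third term we insert $P_1-P_2$ on either side of $S_1$ and average, which gives $16\,S_M\circ U_M$.
The fourth term is $3C$.
The integral is symmetric in $y_1$ and $y_2$, so the sum is a perfect square:
\begin{equation}
 \Delta_n=4\int\frac{d^dy_1d^dy_2}{\pi^d}\,\frac{V_M\circ V_M}{y_{12}^2},\qquad V_M\equiv S_M-U_M .
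\label{square}
\end{equation}
We have not yet used the field equation.
The idea of combining the exchanges into one product is due to Kuzenko and McArthur \cite{KM}, who used it in superspace for slowly varying abelian backgrounds.

\subsection{General formula}

Substituting $F=\slashed P^2-P^2$ gives
\begin{equation}
 GFSFG=S-G\slashed P-\slashed PG+G\slashed P^3G .
\end{equation}
Moreover,
\begin{equation}
 \tfrac14\tr(\gamma_M\slashed P^3)=\{P_M,P^2\}-P_NP_MP_N=\tfrac12\{P_M,P^2\}+\tfrac12E_M .
\end{equation}
Combining the two, we find
\begin{equation}
 V_M=\tfrac14\,G\tr(\gamma_MFSF)\,G-\tfrac12GE_MG .
\end{equation}
The last term drops out of $V_{rs}$ for $s-r\leq n-2$.
The first term contains two strictly triangular factors, so $V_{rs}=0$ for $s-r\leq1$.
Hence the entries with $s-r\geq n-1$ are multiplied by zero in \eqref{square}.
We arrive at \emph{a formula for arbitrary multiplicity and helicities}:
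\begin{equation}
 \Delta_n=8\!\!\sum_{\substack{1\leq r<s\leq n\\ 2\leq s-r\leq n-2}}
 \int\frac{d^4y_1d^4y_2}{\pi^4}\,\frac{V_{rs}(y_1)\cdot V_{s,r+n}(y_2)}{y_{12}^2},
 \qquad V_\mu=\tfrac14\,G\tr(\gamma_\mu FSF)\,G .
\label{master}
\end{equation}
Its only inputs are the tree currents, through \eqref{chains} and \eqref{vertices}.
Since $V\to\Omega V\Omega^{-1}$, the summed integrand is gauge invariant point by point.
We have set $d=4$, so that $\tr$ is now the ordinary Dirac trace. This step is justified next.

\subsection{UV and IR behavior}
\label{singular}

Call a function of $y$ \emph{admissible} on $[r,s]$ if it is $O(|y|^{-5})$ at large $y$ and has the form $\mathrm{N}(y)/(D_r\cdots D_s)$.
Here $\mathrm N$ must be a polynomial that vanishes on the line through $x_{a-1}$ and $x_a$ for each $r<a\leq s$.
On that line $\ell_{a-1}\propto\ell_a\propto p_a$.

Every chain term of $V_{rs}$ is admissible.
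The decay follows from $G=O(y^{-2})$, $S=O(y^{-1})$ and $F=O(1)$.
No propagator is repeated, because the labels increase strictly along the chain.
If $D_{a-1}$ or $D_a$ is missing from a term, it appears as a factor of $\mathrm N$ and vanishes on the line.
If both are present, they are joined by a one-gluon vertex, and $\mathrm N$ contains one of the factors
\begin{equation}
 2\varepsilon_a\cdot\ell_a,\qquad
 \slashed p_a\slashed\varepsilon_a\slashed\ell_a,\qquad
 \slashed\ell_{a-1}\slashed p_a\slashed\varepsilon_a,\qquad
 \slashed\ell_{a-1}\slashed\varepsilon_a\slashed\ell_a .
\end{equation}
Each of them vanishes on the line.

Now take admissible functions of $y_1$ on $[r,s]$ and of $y_2$ on $[s,r+n]$, with $2\leq s-r\leq n-2$, and join them by the rung $1/y_{12}^2$.
We claim that the integral converges at $d=4$.
The UV degree of divergence is at most $-3$ for either loop, $-6$ at fixed $y_{12}$, and $-4$ overall.

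For the IR we use power counting near the pinch surfaces \cite{Sterman,AS}.
We work where all non-adjacent $(x_t-x_{t'})^2$ are positive, and reach other regions by continuation.
The Landau equations then allow a pinch only on the edges of the null polygon $\{x_t\}$ or at $y_1=y_2$.
A soft momentum has measure $\delta^4$ and virtuality $\delta^2$.
A collinear momentum has measure $\delta^2$, virtuality $\delta$ and transverse components $\delta^{1/2}$.
The two chains share only the points $x_r$ and $x_s$, which are not adjacent.
An edge of one chain therefore has at most one endpoint in the other.
This leads to the counting in table \ref{pinches}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
rung & position & measure & denominators \\ \hline
hard & $y$ inside an edge of its own chain & 2 & $2$ \\
 & $y$ at a vertex of its own chain & 4 & $\leq4$ \\ \hline
light-like & $y_2$ inside the edge containing $y_1$ & 2 & $\leq1+1$ \\
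 & $y_2$ at an end of that edge & 4 & $\leq1+3$ \\ \hline
soft & both away from the polygon & 4 & $2$ \\
 & both inside an edge & 6 & $\leq2+3$ \\
 & both at a vertex & 8 & $\leq2+6$ \\ \hline
\end{tabular}
\caption{Powers of $\delta$ near the pinch surfaces, with the rung listed first in each sum.
For a hard rung the loops are counted separately.
For a light-like rung we take the edge in the first chain, and $y_1$ adds one of the first two rows.}
\label{pinches}
\end{table}

No region is worse than logarithmic.
In every logarithmic region, at least one loop variable lies on an edge of its own chain.
Its numerator then supplies at least a factor $\delta^{1/2}$, so the integral converges.
Consequently the limit $\epsilon\to0$ can be taken inside each integral, and the extra-dimensional components of the loop momenta drop out.
This establishes \eqref{master}.
The softening of IR singularities by matter lines was analyzed at four points in \cite{KMOV}.

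\section{Integrand construction}
\label{construction}

The chains in \eqref{chains} grow with $n$.
We now show that all positive-helicity gluons can be summed, after which the number of propagators stays bounded.
Propagators in self-dual fields are known to simplify \cite{BCCL,MYD}.
We derive them in a basis that also makes the two-loop trace easy.

\subsection{Positive-helicity currents}

For a vector $p$, let $p(\la)=\bra{\la}\slashed p$.
Define the antisymmetric product of such spinors by $p(\la)\wedge q(\rho)=\bra{\la}\slashed p\slashed q\ket{\rho}$.
If $F^-$ is the restriction of $F$ to angle spinors, then
\begin{equation}
 P(\la)\wedge P(\rho)=\braket{\la\rho}P^2+\bra{\la}F^-\ket{\rho},
\label{PP}
\end{equation}
where the last term is symmetric in $\la$ and $\rho$.

We fix the little-group scale by $\braket{\xi a}=1$, so that $\ket a-\ket b=\braket{ab}\ket\xi$ and $\braket{ab}+\braket{bc}=\braket{ac}$.
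We also multiply every $\varepsilon_a$ by $\braket{a|a\!+\!1}$.
To compensate, the final result must be divided by
\begin{equation}
 \mathrm{PT}=\braket{12}\braket{23}\cdots\braket{n1}.
\end{equation}

The negative-helicity gluons split the regions into \emph{arcs}.
The arc between consecutive negative-helicity gluons $i$ and $j$ consists of the regions $i\leq r<j$.
Within an arc we take
\begin{equation}
 B_{rs}=-\braket{s|s\!+\!1}\,\ket{\xi}\,K_{rs}(\xi),
\label{plus}
\end{equation}
which is the all-plus current of \cite{BG} in our normalization.
Put $u_r=\ell_r(\xi)$ and $m_a=\ell_a(a)=\ell_{a-1}(a)$.
Then $P(\xi)$ is diagonal, and for $\braket{\xi\la}=1$ and $r<s$
\begin{equation}
 P(\la)_{rs}=\braket{s|s\!+\!1}(u_r-u_s),\qquad \braket{s|s\!+\!1}u_s=m_s-m_{s+1}.
\label{telescope}
\end{equation}

On the arc, introduce columns $\theta_c$ for $i<c\leq j$ and rows $\tb_b$ for $i\leq b<j$:
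\begin{equation}
 (\theta_c)_r=\begin{cases}1& r<c,\\0& r\geq c,\end{cases}\qquad\quad
 (\tb_b)_s=\begin{cases}\braket{s|s\!+\!1}& s\geq b,\\0& s<b.\end{cases}
\end{equation}
Each set is a basis.
By \eqref{telescope}, the following sums telescope for $r<c$ and $s\geq b$:
\begin{equation}
\begin{aligned}
 (P(c)\theta_c)_r&=\ell_r(c)+\braket{r\!+\!1|c}u_r-m_{r+1}+m_c=m_c,\\
 (\tb_bP(b))_s&=\braket{s|s\!+\!1}\big(\ell_s(b)-\braket{bs}u_s+m_b-m_s\big)=\braket{s|s\!+\!1}m_b .
\end{aligned}
\end{equation}
Within the arc we thus have the eigenvalue equations
\begin{equation}
 P(c)\,\theta_c=m_c\,\theta_c,\qquad \tb_b\,P(b)=m_b\,\tb_b .
\label{eigen}
\end{equation}

These equations confirm that \eqref{plus} solves \eqref{eom}.
Equation \eqref{telescope} gives $P(\xi)\wedge P(\la)+P(\la)\wedge P(\xi)=0$, so $F^-\propto\ket\xi\bra\xi$.
In addition, $\bra cF^-\ket c\,\theta_c=(m_c\wedge m_c)\theta_c=0$ for every $c$.
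Hence $F^-=0$ on the arc, and $E=0$ by \eqref{eomF}.

Let $X_{bc}$ be the point determined by the momentum twistors $b$ and $c$ \cite{Hodges}:
\begin{equation}
 X_{bc}=\frac{\ket c\,x_b(b)-\ket b\,x_c(c)}{\braket{bc}} .
\end{equation}
It satisfies $(y-X_{bc})(b)=m_b$ and $(y-X_{bc})(c)=m_c$.
For $b<c$, equations \eqref{eigen} and \eqref{PP} now give
\begin{equation}
 \tb_b\theta_c=\braket{bc},\qquad
 \tb_bP\theta_c=\braket{bc}(y-X_{bc}),\qquad
 \tb_bP^2\theta_c=m_b\wedge m_c=\braket{bc}(y-X_{bc})^2 .
\label{elements}
\end{equation}
For $b\geq c$ all three vanish by triangularity.

\subsection{Propagator on an arc}

Let $P^0$ and $G^0$ be the parts of $P$ and $G$ that stay within an arc.
By \eqref{elements}, $G^0=\sum\theta_cQ_{cb}\tb_b$, where $Q$ inverts the triangular matrix with entries $m_b\wedge m_c$ for $b<c$.
The only non-zero entries of $Q$ are
\begin{equation}
 Q_{r,r+1}=Q_{r+1,r}=\frac{1}{m_r\wedge m_{r+1}},\qquad
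 Q_{cc}=-\frac{m_{c-1}\wedge m_{c+1}}{(m_{c-1}\wedge m_c)(m_c\wedge m_{c+1})} .
\label{Q}
\end{equation}
To verify this, consider $\sum_{b<c'}Q_{cb}\,m_b\wedge m_{c'}$.
It is zero for $c'<c$ and one for $c'=c$.
For $c'>c$ it vanishes by the Schouten identity for $m_{c-1},m_c,m_{c+1}$.
Since $m_r\wedge m_{r+1}=\braket{r|r\!+\!1}D_r$, each term of $G^0$ has at most two propagators.

We will also use
\begin{equation}
 \sum_{b=c-1}^{c+1}Q_{cb}\braket{b\la}=-\frac{\bra\la\ell_c|c]}{D_{c-1}D_c}.
\end{equation}
This is linear in $\la$.
It holds at $\la=c$ because $D_{c-1}-D_c=\bra c\ell_c|c]$, and at $\la=c+1$ because $m_{c-1}\wedge m_{c+1}=\bra{c\!-\!1}(\ell_c+p_c)\ell_c\ket{c\!+\!1}$.

For a negative-helicity gluon $i$, the column $\theta_i$ belongs to the arc before it and the row $\tb_i$ to the arc after it.
We conclude that
\begin{equation}
 G^0\theta_i=\sum_{a\leq i}\alpha^i_a\,\theta_a,\qquad \tb_iG^0=\sum_{b\geq i}\beta^i_b\,\tb_b ,
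\end{equation}
where the sums run over the bases of those arcs and
\begin{equation}
 \alpha^i_a=\begin{cases}-\dfrac{\bra i\ell_a|a]}{D_{a-1}D_a}& a\neq i,\\[8pt] 1/D_{i-1}& a=i,\end{cases}
 \qquad\quad
 \beta^i_b=\begin{cases}\dfrac{\bra i\ell_b|b]}{D_{b-1}D_b}& b\neq i,\\[8pt] 1/D_i& b=i.\end{cases}
\label{alphabeta}
\end{equation}

\subsection{Loop momentum dependence}

The two chiral blocks of $S$ are $(P^2+F^-)^{-1}\slashed P$ and $\slashed P(P^2+F^-)^{-1}$.
Denoting the trace over angle spinors by $\tr_-$, we can write $V_\mu=S_\mu-U_\mu$ as
\begin{equation}
 V_\mu=\tfrac14\tr_-\!\big(H\slashed P\gamma_\mu+\gamma_\mu\slashed PH\big),\qquad
 H=(P^2+F^-)^{-1}-(P^2)^{-1}.
\label{chiral}
\end{equation}
In particular, $V$ vanishes within an arc.
Each loop in \eqref{master} must therefore carry a negative-helicity gluon.

Now expand $H$ around $G^0$.
Every insertion leads from one arc to a later one and is polynomial in $y$.
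A block of $V$ that spans $h$ negative-helicity gluons thus contains at most $h+1$ factors of $G^0$.
It follows that \emph{an amplitude with $n_-$ negative helicities needs at most $2n_-+5$ propagators per term, for any $n$}.

\section{n-point MHV amplitudes}
\label{mhv}

\subsection{Generic helicity positions}

Consider the block of $F^-$ that connects the two arcs on either side of a negative-helicity gluon $i$.
By \eqref{eomF} it obeys $\gamma_\nu[P^0_\nu,F^-]=0$.
Since $\slashed K_{rs}$ is invertible for $2\leq s-r\leq n-2$, this equation fixes all the entries we need in terms of the one-gluon entry $\braket{i|i\!+\!1}\ket i\bra i$.
By \eqref{eigen}, the solution is
\begin{equation}
 F^{(i)}=\ket i\bra i\,\phi_i,\qquad \phi_i\equiv\theta_i\tb_i .
\label{Fi}
\end{equation}
The corresponding block of $H$ is $-\ket i\bra iM_i$, and \eqref{chiral} becomes
\begin{equation}
 V^{(i)}_\mu=-\tfrac14\bra i\gamma_\mu\gamma_\nu\ket i\,[P^0_\nu,M_i],\qquad
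 M_i\equiv G^0\phi_iG^0=\sum_{a\leq i\leq b}\alpha^i_a\beta^i_b\;\theta_a\tb_b .
\label{Vi}
\end{equation}

Let $i<j$ be the only negative helicities.
The Fierz identity gives
\begin{equation}
 8\,V^{(i)}\circ V^{(j)}=\braket{ij}\bra i\gamma_\nu\gamma_\rho\ket j
 \Tr\big([P^0_\nu,M_i(y_1)]\,[P^0_\rho,M_j(y_2)]\big).
\end{equation}
The loop momentum in $P^0$ drops out of the commutators, so we may give both factors $P^0$ the same argument $y$.
Because $F^-=0$ on an arc, contracting $\bra i\gamma_\nu\gamma_\rho\ket j$ with either $P^0_\nu P^0_\rho$ or $P^0_\rho P^0_\nu$ gives $\braket{ij}(P^0)^2$.
All four terms of the trace are then given by \eqref{elements}.
With $q=y-X_{da}$ and $q'=y-X_{bc}$,
\begin{equation}
 \bra i\gamma_\nu\gamma_\rho\ket j\Tr\big([P^0_\nu,\theta_a\tb_b][P^0_\rho,\theta_c\tb_d]\big)
 =\braket{ij}\braket{da}\braket{bc}\big(2q\cdot q'-q^2-q'^2\big)=-\braket{ij}\braket{abcd}.
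\end{equation}
Here
\begin{equation}
 \braket{abcd}\equiv\braket{da}\braket{bc}(X_{da}-X_{bc})^2
\end{equation}
is the momentum-twistor four-bracket.
In our conventions $A^{\text{tree}}=-\braket{ij}^4/(2\,\mathrm{PT})$, see Appendix \ref{app:signs}.
We thus obtain \emph{the two-loop MHV remainder for any number of gluons}:
\begin{equation}
 \frac{\Delta_n^{\text{MHV}}}{A_n^{\text{tree}}}=\frac{2}{\braket{ij}^2}
 \sum_{a\leq i\leq b<c\leq j\leq d<a+n}\!\!\braket{abcd}
 \int\frac{d^4y_1d^4y_2}{\pi^4}\,
 \frac{\alpha^i_a(y_1)\beta^i_b(y_1)\;\alpha^j_c(y_2)\beta^j_d(y_2)}{y_{12}^2}.
\label{MHV}
\end{equation}
The formula contains no reference spinors and is independent of the little-group scale.
Its generic term is a double pentagon with numerator $\bra i\ell_a|a]\bra i\ell_b|b]\bra j\ell_c|c]\bra j\ell_d|d]$.
The propagators and the four-bracket are the same as in the $\cN=4$ formula of \cite{ABCT}.

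Each integral in \eqref{MHV} is separately finite.
Terms with $a=b$ or $c=d$ have zero coefficient, and for $a<b$ the product $\alpha^i_a\beta^i_b$ is admissible on $[a-1,b]$.
Indeed, it decays at least as $|y|^{-5}$, and each numerator in \eqref{alphabeta} vanishes on its own edge.
The only other edge that can have both of its propagators present is edge $i$.
In that case the product contains $\bra i\ell_{i-1}$ or $\bra i\ell_i$, which vanishes there.
The same holds for $\alpha^j_c\beta^j_d$ on $[b,a-1+n]$.

\subsection{Adjacent negative helicities}

For $i=1$ and $j=2$, the sum forces $b=1$ and $c=2$.
We combine the two propagators of each remaining edge using
\begin{equation}
 \frac{\bra\la\ell_a|a]}{D_{a-1}D_a}=\int_0^1\!du\,\frac{\partial}{\partial\rho}
 \frac{1}{\big(y-x_{a-1}-up_a-\rho\ket\la[a|\big)^2}\bigg|_{\rho=0}.
\end{equation}
The loop integral that remains is the off-shell ladder \cite{UD}:
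\begin{equation}
\begin{aligned}
 L(q_1,q_2)&=\int\frac{d^4y_1d^4y_2}{\pi^4\,y_1^2(y_1-q_1)^2\,y_{12}^2\,(y_2-q_2)^2y_2^2}
 =\frac{\Phi(z)-\Phi(\bar z)}{q_1^2\,(z-\bar z)},\\
 \Phi(\zeta)&=6\,\mathrm{Li}_4(\zeta)-3\ln(z\bar z)\,\mathrm{Li}_3(\zeta)+\tfrac12\ln^2(z\bar z)\,\mathrm{Li}_2(\zeta),
\end{aligned}
\label{ladder}
\end{equation}
where $z\bar z=q_2^2/q_1^2$ and $(1-z)(1-\bar z)=(q_1-q_2)^2/q_1^2$.
Therefore
\begin{equation}
 \frac{\Delta_n(1^-,2^-,3^+,\dots,n^+)}{A_n^{\text{tree}}}
 =-\frac{2}{\braket{12}^2}\sum_{3\leq d<a\leq n}\braket{a12d}
 \int_0^1\!du\,dv\,\frac{\partial^2L(q_1,q_2)}{\partial\rho\,\partial\sigma}\bigg|_{\rho=\sigma=0},
\label{adjacent}
\end{equation}
with
\begin{equation}
 q_1=K_{1,a-1}+up_a+\rho\ket1[a|,\qquad q_2=K_{1,d-1}+vp_d+\sigma\ket2[d| .
\end{equation}

\section{n-point NMHV amplitudes}
\label{nmhv}

With three negative helicities, one loop carries a single such gluon and is given by \eqref{Vi}.
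The other loop carries two, say $i$ and $j$.
For it we need the currents $B^{(i)}$ and $B^{(j)}$ with one negative helicity, and the block $F^{(ij)}$ of $F^-$ that spans both gluons.
All three are independent of the loop momenta.

\subsection{Tree input}

Let $\nabla_\mu Z=[P^0_\mu,Z]$ for a block $Z$ that connects two arcs.
We first invert $\nabla^2$.
For a region $r$, define the rank-one projector
\begin{equation}
 \Pi_r(\la)=\frac{\big(\braket{\la r}\theta_{r+1}-\braket{\la|r\!+\!1}\theta_r\big)
 \big(\braket{\la|r\!+\!1}\tb_r-\braket{\la r}\tb_{r+1}\big)}
 {\braket{\la r}\braket{r|r\!+\!1}\braket{\la|r\!+\!1}},
\end{equation}
omitting $\theta_r$ or $\tb_{r+1}$ if it belongs to a different arc from $r$.
For $\braket{\xi\la}=1$ we have $P^0(\la)=P^0(c)+\braket{\la c}P^0(\xi)$.
Moreover, $\theta_{r+1}-\theta_r$ and $\tb_r-\tb_{r+1}$ are supported at $r$ alone.
Equation \eqref{eigen} therefore implies
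\begin{equation}
 P^0(\la)\Pi_r(\la)=\Pi_r(\la)P^0(\la)=\ell_r(\la)\Pi_r(\la).
\label{projector}
\end{equation}

We claim that, for a generic vector $q$,
\begin{equation}
 \frac{1}{(q+\nabla)^2}Z=\sum_{r,s}\frac{\Pi_r(\la_{rs})\,Z\,\Pi_s(\la_{rs})}{(q+K_{rs})^2},\qquad
 \ket{\la_{rs}}=(\slashed q+\slashed K_{rs})|\eta].
\label{resolvent}
\end{equation}
The spinors are those of the MHV-vertex prescription \cite{CSW}, and we prove the claim by a shift in the spirit of \cite{Risager}.
Put $\mathcal P=q+\nabla$ and replace $q$ by $q+t\ket\xi[\eta|$, which leaves the $\la_{rs}$ unchanged.
The operator $\mathcal P^2$ is triangular and linear in $t$, with an invertible coefficient of $t$.
Its inverse therefore vanishes at large $t$ and has simple poles at the zeros of the eigenvalues $(q+K_{rs})^2$.

At such a zero, $(q+K_{rs})(\la)=0$ for $\la=\la_{rs}$.
By \eqref{projector}, $\mathcal P(\la)$ annihilates the rank-one projector $Z\mapsto\Pi_rZ\Pi_s$ from both sides.
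So does $\mathcal P^2$, since $F^-=0$ on both arcs implies
\begin{equation}
 \braket{\xi\la}\mathcal P^2=\mathcal P(\xi)\wedge\mathcal P(\la)=-\mathcal P(\la)\wedge\mathcal P(\xi).
\end{equation}
That projector is thus the spectral projector of the vanishing eigenvalue.
The two sides of \eqref{resolvent} have the same residues and vanish at infinity, so they are equal.

We denote the non-singular terms at $q=0$ by
\begin{equation}
 \cK Z=\sum_{2\leq s-r\leq n-2}\frac{\Pi_r(\la_{rs})\,Z\,\Pi_s(\la_{rs})}{K_{rs}^2},\qquad
 \ket{\la_{rs}}=\slashed K_{rs}|\eta].
\end{equation}

To find $B^{(i)}$, consider $|\chi]=\slashed{\mathcal P}\ket i(\mathcal P^2)^{-1}\phi_i$, which obeys $\slashed{\mathcal P}|\chi]=\ket i\phi_i$.
Take $q=t\ket\xi[\eta|$ and let $t\to0$.
The only singular term of \eqref{resolvent} is $(r,s)=(i-1,i)$, and it equals $\phi_i/(t\braket{\xi i}[i\eta])$.
Because $\nabla(i)\phi_i=0$, it contributes the finite amount $|\eta]\phi_i/[i\eta]$ to $|\chi]$.
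The vector $\frac12\bra i\gamma_\mu|\chi]$ thus tends to
\begin{equation}
 B^{(i)}_\mu=\varepsilon^-_{i\mu}\,\phi_i+\tfrac12\bra i\gamma_\mu\gamma_\nu\ket i\,\nabla_\nu\cK\phi_i .
\label{Bi}
\end{equation}
It has the correct one-gluon entry and satisfies $\slashed\nabla\slashed B^{(i)}=\ket i\bra i\phi_i$ on angle spinors.
Its field strength is therefore \eqref{Fi}, so it solves the field equation.
By the uniqueness argument of Section \ref{matrices}, it is the Berends-Giele current in some gauge.

On the block that spans both $i$ and $j$, equation \eqref{eomF} reads
\begin{equation}
 \slashed\nabla F^{(ij)}+\gamma_\nu\big(B^{(i)}_\nu F^{(j)}-F^{(i)}B^{(j)}_\nu\big)=0 .
\end{equation}
Acting with $\slashed\nabla$ and inverting $\nabla^2$, we get, for all entries with $s-r\leq n-2$,
\begin{equation}
 F^{(ij)}=-\cK\,\slashed\nabla\gamma_\nu\Big(\ket j\bra j\,B^{(i)}_\nu\phi_j-\ket i\bra i\,\phi_iB^{(j)}_\nu\Big).
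\label{Fij}
\end{equation}

\subsection{Final formula}

The block of $P^2$ across gluon $i$ is $W_i=\{P^0_\nu,B^{(i)}_\nu\}$.
When we expand $H$ in \eqref{chiral}, the terms without $F^-$ cancel, including those with the two-minus block of $P^2$.
What remains is
\begin{equation}
 H^{(ij)}=G^0\Big(-F^{(ij)}+\ket i\braket{ij}\bra j\,\phi_iG^0\phi_j
 +\ket j\bra j\,W_iG^0\phi_j+\ket i\bra i\,\phi_iG^0W_j\Big)G^0 ,
\end{equation}
and hence
\begin{equation}
 4V^{(ij)}_\mu=\tr_-\!\big(H^{(ij)}\slashed P^0\gamma_\mu+\gamma_\mu\slashed P^0H^{(ij)}\big)
 +\bra i\gamma_\mu\gamma_\nu\ket i\,M_iB^{(j)}_\nu-\bra j\gamma_\mu\gamma_\nu\ket j\,B^{(i)}_\nu M_j .
\end{equation}
For negative-helicity gluons at arbitrary positions $i<j<k$, \emph{the two-loop NMHV remainder} is
\begin{equation}
 \Delta_n^{\text{NMHV}}=\frac{8}{\mathrm{PT}}\sum_{\text{cyclic}(i,j,k)}
 \int\frac{d^4y_1d^4y_2}{\pi^4}\,
 \frac{\Tr\big[V^{(ij)}(y_1)\cdot V^{(k)}(y_2)\big]}{y_{12}^2}.
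\label{NMHV}
\end{equation}
Every matrix in it is given explicitly in terms of spinors, and no recursion is left to solve.
The only loop-dependent denominators are physical propagators: at most six in the first loop, four in the second, and the rung.
The full integrand equals that of \eqref{master} up to exchanging $y_1$ and $y_2$ in some terms.
The integral is therefore finite and independent of $\xi$ and $\eta$.
Unlike in \eqref{MHV}, we do not claim that each term of its expansion converges separately.

\section{Checks}
\label{checks}

All the checks below are analytic.

The first is the off-shell two-point function.
At linear order in a transverse field $B$ of momentum $p$, we have $V=-\frac12p^2\,GBG$.
The integral in \eqref{square} is then $L(p,p)=6\zeta_3/p^2$.
In SCQCD it multiplies the kinetic term by $1+12\zeta_3\hat a^2$ relative to $\cN=4$ SYM.
This reproduces the known propagator correction $-12\zeta_3\hat a^2$ \cite{AY,LMS}.

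For $n=4$, formula \eqref{MHV} contains one double box for $({-}{-}{+}{+})$ and two for $({-}{+}{-}{+})$.
Their numerators are proportional to the chiral traces found in \cite{Duhr}.
To compare integrated results, let $R=\Delta_4/A_4^{\text{tree}}$ and
\begin{equation}
 \tau=-\frac{(p_2+p_3)^2}{(p_1+p_2)^2}<0,\qquad \Lambda=\ln(-\tau).
\end{equation}
A prime will denote $d/d\Lambda$.
The results of \cite{Duhr}, continued to $\tau<0$, take the form
\begin{equation}
 R_{--++}=12\zeta_3+\frac{\tau}{6}\mathcal W,\qquad
 R_{-+-+}=12\zeta_3+\frac{\tau\,(\Lambda^2+\pi^2)^2}{6(1-\tau)^2}.
\label{published}
\end{equation}
Differentiating their weight-four function $\mathcal W$ gives
\begin{equation}
 \big((1-\tau)\mathcal W'\big)'=\frac{12(\Lambda^2+\pi^2)}{1-\tau}-4\pi^2 .
\label{Wode}
\end{equation}

On our side, both helicities reduce to the ladder \eqref{ladder}.
For $({-}{+}{-}{+})$ the shift of $q_2$ is along $\ket3[2|$, and the second double box follows from $\tau\to1/\tau$.
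At four points the shifts change only $\omega=(q_1-q_2)^2$.
Regarding $L$ as a function of $(q_1^2,q_2^2,\omega)$, we find
\begin{equation}
 R_{--++}=2f',\qquad R_{-+-+}=2\Big(\frac{f}{1-\tau}\Big)'+(\tau\to1/\tau),
\label{fourpoint}
\end{equation}
where
\begin{equation}
 f=\Big(1-\frac1\tau\Big)\int_0^1\!du\,dv\;\partial_\omega L(u,v,\omega)\Big|_{\omega=-(1-u)(1-v)/\tau}.
\end{equation}
This allows three comparisons.
\begin{itemize}
\item As $\tau\to0$, the corner $u,v\to1$ gives $f\approx L(1,1,0)\Lambda=6\zeta_3\Lambda$.
Thus $R_{--++}\to12\zeta_3$, which confirms the sign and normalization of \eqref{MHV}.

\item As $\tau\to-\infty$, the term $\omega\ln\omega\,\ln^2(u/v)/(2(u-v)^2)$ of $L$ gives $f\approx-\zeta_2\Lambda^2$.
Thus $R_{--++}\approx-4\zeta_2\Lambda$, which is the logarithm required by \eqref{Wode}.

\item Since both helicities derive from one function $f$, they must obey an exact relation.
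Integrating the published $R_{--++}$ gives $f=(\tau-1)\mathcal W/12+6\zeta_3\Lambda+\mathcal Z$, where $12\mathcal Z'=(1-\tau)\mathcal W'$.
Then \eqref{fourpoint} predicts
\begin{equation}
 R_{-+-+}=12\zeta_3+\frac{2\tau}{(1-\tau)^2}\big(\mathcal Z(\tau)+\mathcal Z(1/\tau)\big).
\end{equation}
The last factor is even in $\Lambda$, and by \eqref{Wode} its second derivative is $\Lambda^2+\pi^2/3$.
It therefore equals $(\Lambda^2+\pi^2)^2/12$ up to the integration constant, in agreement with \eqref{published}.
\end{itemize}

\section{Discussion and outlook}
\label{discussion}

We have extended the all-multiplicity results for the hypermultiplet loop from one loop to two:
\begin{itemize}
\item for arbitrary helicities, \eqref{master} is a sum of convergent four-dimensional integrals built from tree currents;
\item for MHV and NMHV helicities, \eqref{MHV} and \eqref{NMHV} are closed formulas in spinors.
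\end{itemize}
Through \eqref{expansion}, they reduce the planar two-loop gluon amplitudes of SCQCD and its $\cN=1$ relatives to those of $\cN=4$ SYM.
Summed over orderings, they also give the two-loop $n$-photon amplitudes of $\cN=2$ QED with one matter loop, which were computed for $n=4$ in \cite{Binoth}.

Two problems remain open.
First, apart from the reduction \eqref{adjacent}, we have not evaluated the finite integrals.
It would be interesting to learn whether their lower-weight part stays as simple as the constant $12\zeta_3$ at four points.
Second, our formulas do not cover theories with a running coupling, such as pure $\cN=1$ SYM.
These require $X$ and $Y$ separately, as well as the $\nu$-dependent graphs, and those pieces need a regulator.
The middle propagator of a planar two-loop graph carries no external gluons in any theory, so the matrices of Section \ref{matrices} may be useful there too.

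\appendix

\section{Sign conventions}
\label{app:signs}

Here we fix the sign and normalization of the MHV tree amplitude.
Varying the action with respect to leg $j$ gives $A^{\text{tree}}=\varepsilon_j\cdot E_{j-n,j-1}$.
This entry is the far corner of the block across gluon $i$, and it is the only one there on which \eqref{eom} is not imposed.
On that block $F^-=F^{(i)}+\tilde F$, where $\tilde F$ has only the corner entry.
Equation \eqref{eomF} gives $\slashed E=-\slashed p_j\tilde F$ on angle spinors, so $2\varepsilon_j^-\cdot E=\bra j\tilde F\ket j$.
With the rescaled polarizations this becomes
\begin{equation}
 2\,\mathrm{PT}\,A^{\text{tree}}=\tb_j\bra j\tilde F\ket j\theta_j .
\end{equation}
By \eqref{PP} and \eqref{eigen}, $\tb_j\bra jF^-\ket j\theta_j=m_j\wedge\psi+\psi\wedge m_j=0$, where $\psi=\tb_jB^{(i)}(j)\theta_j$.
We may thus replace $\tilde F$ by $-F^{(i)}$, and
\begin{equation}
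 2\,\mathrm{PT}\,A^{\text{tree}}=-\braket{ji}\braket{ij}(\tb_j\theta_i)(\tb_i\theta_j)=-\braket{ij}^4 .
\end{equation}

\end{document}
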